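\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{\Lambda}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
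\newcommand{\PP}{\mathfrak{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sh}{\mathrm{Sh}}

\begin{document}
\title[Stark units with denominators]{Stark units with denominators and main conjectures for totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk expressed the characteristic ideal of the $p$-ramified Iwasawa module of a totally real field as an index of Stark elements. He assumed Rubin's integral Stark conjecture, Leopoldt's conjecture and several conditions at $p$. We prove such a formula for every prime $p$ and every totally even character, without Leopoldt's conjecture or conditions at $p$, and we allow the Stark elements to have unbounded denominators. Integrality over the maximal order bounds the denominator in an extension $K/k$ by $[K:k]$. For non-cyclotomic characters, we show that it suffices to improve this to $o([K:k])$. A second theorem, valid up to a power of $p$, assumes only rationality and growth bounds. For these characters the growth rates cannot be relaxed among systems with the formal properties of Stark elements.
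\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is to determine how much integrality the Stark elements of a totally real field need in order to compute its Iwasawa modules. Our starting point is Theorem~A of B\"uy\"ukboduk's paper~\cite{B}.

Stark's conjecture predicts that certain exterior products of units, defined by derivatives of $L$-functions, are rational. Rubin's refinement~\cite{R96} predicts that they are integral over a group ring. This includes congruences between the components at different characters, and Kolyvagin's descent turns those congruences into bounds for class groups. Assuming Rubin's conjecture, B\"uy\"ukboduk proved that
\begin{equation}\label{eq:B}
\ch\bigl(\Gal(M_\infty/L_\infty)^\chi\bigr)=\ch\Bigl(\bigwedge\nolimits^rH^1(k_p,\TT)\big/\LL\cdot\mathbf c^{\rm stark}_{k_\infty}\Bigr).
\end{equation}
He also assumed Leopoldt's conjecture, that $p$ is odd and unramified in $L/\QQ$, that $\chi$ takes values in $\ZZ_p^\times$, and that there are no exceptional zeros.

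Much has since been done about these further assumptions. Mazigh~\cite{Ma1,Ma2} studied characters of order divisible by $p$, and the prime $2$. Burns, Kurihara and Sano~\cite{BKS} formulated an equivariant main conjecture for Stark elements. The higher rank Kolyvagin systems of Burns, Sakamoto and Sano~\cite{BSS} dispense with Leopoldt's conjecture, and Bullach and Burns~\cite{BB} deduce cases of the equivariant Tamagawa number conjecture from Rubin's conjecture. Very recently, Sakamoto and Kurihara~\cite{SK} and Xu~\cite{X} proved general divisibilities for Euler systems of higher rank at odd primes. All of these Euler system arguments take an \emph{integral} system as input.

Here we weaken the integrality assumption itself, and remove the other assumptions along the way. Denominators may grow almost as fast as the degree, both in the cyclotomic tower and in the auxiliary tame extensions, so the Stark elements cannot be reduced modulo powers of $p$. We proceed as follows. In \S\ref{sec:complexes} we represent Galois cohomology by matrices. In \S\ref{sec:patched} we pass to a limit over auxiliary primes. The Stark elements become analytic functions on a polydisc, equal to a meromorphic function $\lambda$ times the vector of maximal minors of a matrix. We show that $\lambda$ has no poles by adjoining primes two at a time, with Euler factors that do not vanish in the limit. In \S\ref{sec:applications} the class number formula and an interpolation lemma, proved in the Appendix, show that $\lambda$ is bounded and has no zeros.

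Several ingredients are borrowed. Passing to the limit over auxiliary primes is Taylor--Wiles patching, which was applied to Euler systems in~\cite{Sw,LZ}. The induction that shrinks $H^2$ is Kolyvagin's (see~\cite{R00,MR}). Matrices over tame cyclic extensions and their Bockstein maps appear in~\cite{X}, which builds on work of Fan and Wan and on a manuscript of OpenAI. The use of decomposition groups of rank two to remove exceptional zeros appears in~\cite{SK}. Lemma~\ref{lem:AV} is the construction of Amice--V\'elu and Vi\v sik~\cite{AV,V}.

We now fix our notation and list the hypotheses.

\subsection{Notation and hypotheses}\label{sec:notation}
Let $k$ be a totally real field of degree $r$ and let $p$ be any prime. Fix an isomorphism $\CC\cong\CC_p$. The symbol $|\cdot|$ denotes the $p$-adic absolute value, with $|p|=p^{-1}$. Let $\kappa$ be the $p$-adic cyclotomic character of $G_k$, let $k_\infty=\bigcup k_n$ be the cyclotomic $\ZZ_p$-extension, and let $\gamma$ be a topological generator of $\Gamma=\Gal(k_\infty/k)$.

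Let $\chi$ be any totally even character of $G_k$ of finite order, and let $L$ be the field it cuts out. Put $L_n=Lk_n$ for $n\le\infty$. Let $S$ consist of the places of $k$ that divide $p\infty$ or ramify in $L$. We call $\chi$ \emph{cyclotomic} if $\chi$ (for odd $p$) or $\chi^2$ (for $p=2$) is trivial on $G_{k(\mu_{p^\infty})}$. The characters treated in~\cite{B} are never cyclotomic.

Let $d$ be the number of primes of $\QQ(\chi)$ above $p$. Write $\chi=\chi'\chi''$, where $\chi'$ has order prime to $p$ and $\chi''$ has $p$-power order. The $G_\QQ$-conjugates of $\chi'$ form $d$ orbits under $G_{\QQ_p}$. Choose representatives $\chi'_1=\chi',\dots,\chi'_d$ and put $\chi_i=\chi_i'\chi''$.

Let $\OO$ be the ring of integers of $E=\QQ_p(\chi)$, with uniformizer $\pi$. Put $\LL=\OO[[\Gamma]]$, and let $Q$ be its field of fractions. Define $\Psi_0:G_k\to\LL^\times$ by $\Psi_0(g)=\chi(g)\,g|_{k_\infty}$, and set
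\[
\TT=\LL(1)\otimes\Psi_0^{-1},\qquad 
\XX_\chi=\Gal(M_\infty/L_\infty)\otimes_{\ZZ_p[[\Gal(L_\infty/k)]],\Psi_0}\LL .
\]
Here $M_\infty$ is the maximal totally real abelian pro-$p$ extension of $L_\infty$ unramified outside $p$. We write $H^i(k_p,\TT)=\bigoplus_{v|p}H^i(k_v,\TT)$.

For a squarefree ideal $\mathfrak n$ prime to $S$, let $k(\mathfrak n)$ be the maximal $p$-extension of $k$ in the totally real ray class field modulo $\mathfrak n$. Let $\kk$ be the set of fields $K$ with $L\subset K\subset L_nk(\mathfrak n)$ for some finite $n$ and some $\mathfrak n$. Let $S_K$ be the union of $S$ and the primes ramified in $K/k$.

Fix places $\infty_1,\dots,\infty_r$ of $\overline k$ above the real places of $k$. Let $K\in\kk$ and $G=\Gal(K/k)$, and let $\Sigma\supset S_K$ be finite. The \emph{Stark element} $\eps_{K,\Sigma}\in\RR\otimes\bigwedge^r_{\ZZ[G]}\OO_{K,\Sigma}^\times$ is the element which Dirichlet's regulator isomorphism sends to
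\[
\Bigl(\lim_{s\to0}s^{-r}\sum_{\psi\in\widehat G}L_\Sigma(s,\psi^{-1})e_\psi\Bigr)\cdot(\infty_1-v_0)\wedge\dots\wedge(\infty_r-v_0),
\]
where $v_0$ is any finite place of $K$ above $\Sigma$. Put $\eps_K=\eps_{K,S_K}$. For a prime $\fl\notin S_K$ not dividing $2$, let $U_{K,\fl}$ be the group of $S_K$-units of $K$ congruent to $1$ modulo $\fl$. Let $J_K\subset\RR[G]$ be the set of all elements
\[
(\phi_1\wedge\dots\wedge\phi_r)\bigl((1-\mathbf N\fl\cdot\Fr_\fl^{-1})\eps_K\bigr),\qquad \phi_j\in\Hom_G(U_{K,\fl},\ZZ[G]),
\]
as $\fl$ and the $\phi_j$ vary. Rubin's Conjecture $B'$ in~\cite{R96} gives $J_K\subset\ZZ[G]$. When $J_K\subset\QQ_p[G]$, we define the \emph{denominator} $D(K)$ to be the supremum of the $p$-adic absolute values of the coefficients of elements of $J_K$. The notation $D(K)=o([K:k]^h)$ means that $D(K)\le f([K:k])$ for a real function $f$ with $f(n)/n^h\to0$.

Our hypotheses are the following, with $K$ ranging over $\kk$.
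\begin{enumerate}
\item $\eps_K\in\QQ\otimes\bigwedge^r\OO_{K,S_K}^\times$.
\item $D(K)=o([K:k])$. If $\chi$ is cyclotomic, then in addition $D(K)=o([K:k]^{1/2})$ for the fields with $\#(S_K\setminus S)\le1$.
\item $|\psi(x)|\le1$ for all $x\in J_K$ and all characters $\psi$ of $\Gal(K/k)$.
\end{enumerate}

Hypothesis (1) is Stark's conjecture over $\QQ$. We assume (1) and (2) from \S\ref{sec:patched} on.

Hypothesis (3) is assumed only where stated. It is the $p$-part of Rubin's conjecture with the group ring replaced by its maximal order, so it asserts no congruence between different characters. By Fourier inversion it implies $D(K)\le[K:k]$. For non-cyclotomic $\chi$, hypothesis (2) therefore asks only for some improvement on this trivial bound. Rubin's conjecture gives $D(K)\le1$ and implies all three hypotheses.

\subsection{Statement of main results}
Let $G_S$ be the Galois group of the maximal extension of $k$ unramified outside $S$. A \emph{Stark class} for $\chi$ is an element $\mathbf c_\chi\in Q\otimes\bigwedge^r_\LL H^1(G_S,\TT)$ whose specialization at $\theta$ is the $\chi\theta$-component of $\eps_{L_n}$ ($n\gg0$), for all but finitely many characters $\theta$ of $\Gamma$ of finite order. There is at most one. Since denominators are allowed, its existence is part of what has to be proved.

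The module $H^1(k_p,\TT)$ need not be free, so we use the following index. Let $N$ be a finitely generated $\LL$-module of rank $r$, and let $c\in Q\otimes\bigwedge^rN$ be nonzero. Write $c=a\,x_1\wedge\dots\wedge x_r$ with $a\in Q$ and $x_j\in N$, and put
\[
[N:c]=a\cdot\ch\bigl(N/(\LL x_1+\dots+\LL x_r)\bigr).
\]
This fractional ideal is independent of the choices. It equals $\ch(\bigwedge^rN/\LL c)$ when $N$ is free and $c\in\bigwedge^rN$. Exceptional zeros are recorded by
\[
\mathfrak e_\chi=\ch\bigl(H^2(k_p,\TT)\bigr)\cdot\ch\bigl(H^0(k,\TT^*)^\vee\bigr)^{-1},
\]
where $*$ and $\vee$ denote the Cartier and Pontryagin duals. We have $\mathfrak e_\chi=\LL$ unless a $p$-adic place of $k_\infty$ splits completely in $L_\infty$.

\begin{thma}
Assume \textup{(1)} and \textup{(2)}. Assume also that \textup{(3)} holds or that $d=1$. Then the Stark class $\mathbf c_\chi$ exists, and
\[
\mathfrak e_\chi\cdot\ch(\XX_\chi)=\bigl[H^1(k_p,\TT):\loc_p\mathbf c_\chi\bigr].
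\]
In particular, Rubin's conjecture implies this equality for all $k$, $p$ and $\chi$.
\end{thma}

In the setting of~\cite{B}, the module $H^1(k_p,\TT)$ is free and $\mathfrak e_\chi=\LL$, so this is~\eqref{eq:B}. For a quadratic character in that setting we have $d=1$, and \eqref{eq:B} follows from Stark's conjecture and $D(K)=o([K:k])$ alone. If $p$ is odd and $\chi\ne1$ has order prime to $p$, then $\ch(\XX_\chi)$ is generated by the Deligne--Ribet $p$-adic $L$-function~\cite{W}. Theorem~A then gives the Conjecture of~\cite[\S1.2]{B}, with the factor $\mathfrak e_\chi$, under our hypotheses. Our proofs do not use~\cite{W}.

For any $d$, hypothesis (3) can be traded for a growth condition in the cyclotomic tower, at the cost of the $\mu$-invariant.

\begin{thmb}
Assume \textup{(1)}, \textup{(2)} and $D(L_n)=o(p^{n/d})$. Then the Stark classes $\mathbf c_{\chi_1},\dots,\mathbf c_{\chi_d}$ exist. There are integers $a_1,\dots,a_d$ with sum zero such that the equality of Theorem~A holds for $\chi_i$ once its left side is multiplied by $\pi^{a_i}$.
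\end{thmb}

To discuss sharpness, call $u=(u_K)\in\varprojlim_{K\in\kk}\QQ_p[\Gal(K/k)]^\times$ \emph{admissible} if the product of the numbers $|\psi(u)|$ over each $G_\QQ$-conjugacy class of characters $\psi$ is $1$. The system $u\eps=(u_K\eps_K)$ has the same distribution relations as $\eps$, and satisfies the same class number formulas up to $p$-adic units.

\begin{thmc}
Under \textup{(1)}, Theorems A and B hold for $u\eps$ for every admissible $u$, with $J_K$ replaced by $u_KJ_K$. If Rubin's conjecture holds on $\kk$, as it does for $k=\QQ$, then each of the following occurs for some admissible $u$.
\begin{enumerate}
\item[(i)] $u\eps$ satisfies \textup{(3)}, and hence $D(K)\le[K:k]$, but has no Stark class for $\chi$.
\item[(ii)] $u\eps$ satisfies $D(K)=O([K:k]^{1/d})$, but has no Stark class for one of the $\chi_i$.
\item[(iii)] If $d>1$: $u\eps$ has bounded denominators, but $a_1\ne0$.
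\end{enumerate}
\end{thmc}

Thus, for non-cyclotomic $\chi$, no argument that applies to all the systems $u\eps$ can replace $o$ by $O$ in either theorem. We do not know the best exponent in (2) for cyclotomic $\chi$. Like~\eqref{eq:B}, Theorems A and B are conditional: we prove no new case of Stark's conjecture.

\section{Modified cohomology complexes}\label{sec:complexes}
\subsection{A complex of cocycles}\label{sec:cocycles}
Let $A$ be a commutative complete semilocal noetherian ring with finite residue fields of characteristic $p$. Let $\Sigma\supset S$ be finite, and let $\Psi:G_\Sigma\to A^\times$ be a continuous character trivial on all complex conjugations. Fix a generator of $\ZZ_p(1)$. Then $T_A=A(1)\otimes\Psi^{-1}$ is $A$ with $G_\Sigma$ acting through $\kappa\Psi^{-1}$.

Let $Z^1(\Sigma,A)$ be the module of continuous $1$-cocycles of $G_\Sigma$ in $T_A$. It contains the coboundary
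\[
t(g)=\kappa(g)\Psi(g)^{-1}-1,
\]
and $H^1(G_\Sigma,T_A)=Z^1(\Sigma,A)/At$. Let $H^2_+(\Sigma,A)\subset H^2(G_\Sigma,T_A)$ consist of the classes trivial at the real places. Working with these two modules lets us treat all $p$ and $\chi$ at once.

At a real place $v$, the complex $R\Gamma(k_v,T_A)$ is $A\xrightarrow{2}A\xrightarrow{0}A\xrightarrow{2}\cdots$. Let $C_v$ be its direct summand in degrees $\ge2$. Define $C(\Sigma,A)$ to be the mapping fibre of
\[
R\Gamma(G_\Sigma,T_A)\longrightarrow T_A\oplus\bigoplus_{v|\infty}C_v,
\]
where the first component is restriction to the trivial subgroup.

\begin{prop}\label{prop:complex}
The complex $C(\Sigma,A)$ commutes with derived base change along finite ring homomorphisms. It is isomorphic in the derived category to a complex $A^{n+r+1}\xrightarrow{M}A^n$ in degrees $1$ and $2$, and
\[
\ker M=Z^1(\Sigma,A),\qquad\coker M=H^2_+(\Sigma,A).
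\]
\end{prop}
\begin{proof}
The compactly supported complex of $T_A$ is perfect and commutes with base change, for every $p$ (see~\cite[\S5]{F}). The same holds for the local complexes at finite places. The complex $C(\Sigma,A)$ is an iterated extension of these complexes, of $T_A[-1]$, and of $r$ copies of $A\xrightarrow{2}A$. So it has both properties too. Its $H^0$ is zero, and its $H^1$ and $H^2$ are as stated, by definition.

It remains to find the amplitude and Euler characteristic when $A$ is a finite field. By Poitou--Tate duality~\cite[Ch.~VIII]{NSW}, the map $H^i(G_\Sigma,T_A)\to\bigoplus_{v|\infty}H^i(k_v,T_A)$ is surjective for $i=2$ and bijective for $i\ge3$. Hence $C(\Sigma,A)$ is acyclic in degrees $\ge3$. Put $h^i=\dim H^i(G_\Sigma,T_A)$, so that $\dim Z^1=h^1-h^0+1$. For odd $p$, Tate's formula gives $h^1-h^0-h^2=r$, and $\dim H^2_+=h^2$. For $p=2$ it gives $h^1-h^0-h^2=0$, and $\dim H^2_+=h^2-r$. In both cases $\dim Z^1-\dim H^2_+=r+1$.
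\end{proof}

A matrix $M$ together with such an isomorphism is called a \emph{presentation}. We write $\iota_b$ for contraction by a linear form $b$. For any $n\times(n+r+1)$ matrix $M$, let
\[
z(M)\in\bigwedge\nolimits^{r+1}A^{n+r+1}
\]
be the contraction of the standard top exterior vector by the rows of $M$. Its coordinates are the maximal minors of $M$, up to sign. Over a field, $z(M)\ne0$ exactly when $M$ is surjective. Over a discrete valuation ring, Smith normal form shows that
\begin{equation}\label{eq:smith}
A\cdot z(M)=\operatorname{Fitt}(\coker M)\cdot\bigwedge\nolimits^{r+1}\ker M .
\end{equation}

\subsection{Adjoining a prime}\label{sec:adjoin}
Suppose $A$ is local. Let $\qq\notin\Sigma$ be a prime. Let $\eta:G_k\to\ZZ/p^m\ZZ$ be a totally even character that is unramified outside $\qq$ and surjective on the inertia group at $\qq$. In particular $\mathbf N\qq\equiv1\pmod{p^m}$. Put
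\[
\Sigma^+=\Sigma\cup\{\qq\},\quad A^+=A[Y]/(Y^{p^m}-1),\quad\Psi^+=\Psi\cdot Y^\eta,\quad\EE=1-\Psi(\Fr_\qq)^{-1}.
\]
Let $\partial$ be the linear form ``last coordinate''. We write $\Sh^i(\Sigma,-)$ for the classes in $H^i(G_\Sigma,-)$ that are locally trivial at every place of $\Sigma$.

\begin{prop}\label{prop:adjoin}
Let $M$ be a presentation of $C(\Sigma,A)$. There is a presentation $M^+$ of $C(\Sigma^+,A^+)$ with one more row and column, such that
\[
M^+|_{Y=1}=\begin{pmatrix}M&y\\0&\EE\end{pmatrix}
\]
and inflation from $\Sigma$ to $\Sigma^+$ is given by appending a zero coordinate. Write the last row of $M^+$ as $(Y-1)b+\EE\partial$. Let $B$ be a finite quotient ring of $A=A^+/(Y-1)$ in which $p^m=\EE=0$. Then:
\begin{enumerate}
\item[(i)] For $x\in Z^1(\Sigma,B)$, we have $b(x)=0$ if and only if $x(\Fr_\qq)=0$.
\item[(ii)] The class of $y$ lies in $\Sh^2(\Sigma,T_B)$. A class $\xi\in\Sh^1(\Sigma,T_B^*)$ is orthogonal to $By$ under the Poitou--Tate pairing if and only if $\xi(\Fr_\qq)=0$.
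\end{enumerate}
\end{prop}
\begin{proof}
The cone of $C(\Sigma,A)\to C(\Sigma^+,A)$ is $R\Gamma(\mathbb F_\qq,T_A(-1))[-1]$, by the localization sequence. This is the complex $A\xrightarrow{\EE}A$ in degrees $1$ and $2$. Hence $C(\Sigma^+,A)$ has a presentation of the displayed shape, in which $\partial$ is the residue map at $\qq$. Over a local ring, any presentation is isomorphic to the sum of a minimal one and an identity matrix. A minimal presentation over $A^+$ reduces to a minimal one over $A$, and invertible matrices lift. So our presentation lifts to $A^+$.

(i) Note that $\Fr_\qq$ acts trivially on $T_B$ and $T_B^*$. Extend scalars to $B[\epsilon]/(\epsilon^2)$ by $Y\mapsto1+\epsilon$. The resulting connecting map $Z^1(\Sigma^+,B)\to H^2_+(\Sigma^+,B)$ is cup product with $\pm\eta$. It is also induced by the coefficient of $\epsilon$ in $M^+$. Therefore $b(x)$ is the residue of $\pm x\cup\eta$ at $\qq$. Since $x$ is unramified and $\eta$ is totally ramified at $\qq$, this residue is a unit multiple of $x(\Fr_\qq)$.

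(ii) The matrix shows that $By$ is the kernel of $H^2_+(\Sigma,B)\to H^2_+(\Sigma^+,B)$. So $By$ is contained in $\Sh^2(\Sigma,T_B)$, and is the kernel of the map to $\Sh^2(\Sigma^+,T_B)$. This map is dual to the inclusion $\Sh^1(\Sigma^+,T_B^*)\subset\Sh^1(\Sigma,T_B^*)$, whose image consists of the classes trivial at $\qq$.
\end{proof}

\subsection{Comparison of Iwasawa modules}
Fix a presentation $M_0$ of $C(S,\LL)$ for the character $\Psi_0$.

\begin{prop}\label{prop:compare}
We have $z(M_0)=t\wedge\mathbf z_\chi$ for a unique $\mathbf z_\chi\in Q\otimes\bigwedge^rH^1(G_S,\TT)$. It is a basis of this space, and
\[
\bigl[H^1(k_p,\TT):\loc_p\mathbf z_\chi\bigr]=\mathfrak e_\chi\cdot\ch(\XX_\chi).
\]
\end{prop}
\begin{proof}
Let $\XX'$ be the dual of the group of classes in $H^1(G_S,\TT^*)$ trivial at the real places. We have $H^2(k_v,\TT)=0$ for real $v$. Poitou--Tate duality therefore gives an exact sequence
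\begin{multline*}
H^1(G_S,\TT)\to\bigoplus_vH^1(k_v,\TT)\to\XX'\to H^2(G_S,\TT)\\
\to\bigoplus_vH^2(k_v,\TT)\to H^0(k,\TT^*)^\vee\to0,
\end{multline*}
with $v$ running over the finite places of $S$. If $v\nmid p$, then $\chi$ is ramified at $v$ and $v$ has infinite decomposition group in $\Gamma$. So the cohomology of the inertia group in $\TT$ is killed by a power of $p$, and $\Fr_v-1$ acts on it by an element of $\LL$ prime to $\pi$. The terms at such $v$ are therefore finite.

The groups $H^i(L_\infty/k,\TT^*)=H^i(L_\infty/k_\infty,(E/\OO)(\chi))$ are finite for $i\ge1$. By inflation and restriction, $\XX'$ agrees up to finite modules with the analogue of $\XX_\chi$ in which ramification is allowed at all finite places of $S$. The inertia groups above a place $v\nmid p$ contribute a quotient of $\LL/(\Psi_0(g)-\kappa(g):g\in G_{k_v})$, which is finite for the reason just given. By Iwasawa's theorem $\XX_\chi$ is torsion~\cite[\S XI.3]{NSW}. Hence $\XX'$ is torsion and $\ch(\XX')=\ch(\XX_\chi)$.

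The local $H^2$ are torsion, so $H^2(G_S,\TT)=\coker M_0$ is torsion. Thus $H^1(G_S,\TT)$ has rank $r$, and $\mathbf z_\chi$ exists and is a basis. By~\eqref{eq:smith},
\[
[H^1(G_S,\TT):\mathbf z_\chi]=\ch\bigl(H^2(G_S,\TT)\bigr).
\]
The character $\kappa\Psi_0^{-1}$ is nontrivial modulo every height one prime of $\LL$: use a lift of $\gamma$ for the prime $(\pi)$, and a complex conjugation for the others. So $H^1(G_S,\TT)$ is torsion-free. Since $H^1(k_p,\TT)$ has rank $r$ and $\loc_p$ has torsion cokernel, $\loc_p$ is injective. The formula now follows by taking characteristic ideals in the exact sequence.
\end{proof}

\section{Patched systems of Stark units}\label{sec:patched}
From now on we assume (1) and (2). Put
\[
R_s=\OO[[X_0-1,\dots,X_s-1]],\qquad R_{s,m}=R_s/(X_1^{p^m}-1,\dots,X_s^{p^m}-1).
\]
We identify $R_0$ with $\LL$ by $X_0=\gamma$. We use the ring $\HH_s\supset R_s$ of analytic functions on the open polydisc, the notion of a gauge $w$, and the compact $R_s$-modules $\cT_s(w)\subset\HH_s$. These are defined in the Appendix. A bound or a divisibility for a vector refers to each of its coordinates.

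\subsection{Twisting the Stark elements}
Let $K\in\kk$, $G=\Gal(K/k)$ and $\Sigma\supset S_K$. Give $\ZZ_p[G]$ its tautological character. Shapiro's lemma and Kummer theory give $H^1(G_\Sigma,T_{\ZZ_p[G]})=\ZZ_p\otimes\OO_{K,\Sigma}^\times$. For a character $\psi$ of $G$, let $\eps_{\psi,\Sigma}$ be the image of $\eps_{K,\Sigma}$ in $\CC_p\otimes_{\ZZ_p[\psi]}\bigwedge^rH^1(G_\Sigma,T_{\ZZ_p[\psi]})$. By the norm relations~\cite[Prop.~6.1]{R96} it does not depend on $K$. By definition,
\begin{equation}\label{eq:euler}
\eps_{\psi,\Sigma\cup\{\qq\}}=(1-\psi(\Fr_\qq)^{-1})\,\eps_{\psi,\Sigma}\qquad(\qq\notin\Sigma).
\end{equation}

\begin{define}\label{def:datum}
An \emph{auxiliary pair} of level $m\ge2$ is a pair $(\qq,\eta)$ as in \S\ref{sec:adjoin}, with $\qq\notin S$, such that $\eta(\Fr_v)\not\equiv0\pmod{p^2}$ for all $v|p$. A \emph{datum} of length $s$ and level $m$ consists of auxiliary pairs $(\qq_1,\eta_1),\dots,(\qq_s,\eta_s)$ of level $m$ with distinct primes, and a presentation $M$ of $C(\Sigma,R_{s,m})$, where
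\[
\Sigma=S\cup\{\qq_1,\dots,\qq_s\},\qquad\Psi=\Psi_0X_1^{\eta_1}\cdots X_s^{\eta_s}.
\]
\end{define}

A \emph{point of level $m$} is an element $\bz\in\mu_{p^\infty}\times\mu_{p^m}^s$. Evaluating $\Psi$ at $\bz$ gives a character $\psi$ of finite order. We define
\[
\eps(\bz)=t\wedge\eps_{\psi,\Sigma}\in\bigwedge\nolimits^{r+1}\ker M(\bz)\subset\bigwedge\nolimits^{r+1}\CC_p^{n+r+1}.
\]

\begin{lemma}\label{lem:tempered}
For each $s$ there is a gauge $w$ such that, for every datum of length $s$, the coordinates of $\bz\mapsto\eps(\bz)$ extend to functions in $\cT_s(w)$. Moreover:
\begin{enumerate}
\item[(i)] If $\chi$ is cyclotomic and $s\le1$, we may take $w(n)=o(p^{n/2})$.
\item[(ii)] If $D(L_n)=o(p^{n/d})$ and $s=0$, we may take $w(n)=o(p^{n/d})$.
\item[(iii)] Under \textup{(3)}, we have $|t(g)(\bz)\,\eps(\bz)|\le1$ for all $g\in G_\Sigma$ and all $\bz$ of level $m$.
\end{enumerate}
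\end{lemma}
\begin{proof}
Take $\bn=(n_0,\dots,n_s)$ with $n_i\le m$ for $i\ge1$, and put $A=R_s/(X_i^{p^{n_i}}-1)_{0\le i\le s}$. Let $K$ be the composite of $L_{n_0}$ and the fields cut out by the characters $\eta_i\bmod p^{n_i}$. Then $K\in\kk$ and $[K:k]\le[L:k]p^{|\bn|}$. The character $\Psi$ gives a ring homomorphism $\ZZ_p[G]\to A$, where $G=\Gal(K/k)$. By (1), the values of $\eps$ at the characters of $A$ come from a vector $\eps_\bn$ with coordinates in $A[1/p]$.

Let $g$ be a Frobenius element at a prime $\fl\notin\Sigma$ not dividing $2$. In $\ZZ_p[G]$ the element $t(g)=\mathbf N\fl\cdot\Fr_\fl^{-1}-1$ is not a zero divisor. The Kummer class of an element of $U_{K,\fl}$ is trivial at $\fl$, so it contains a unique cocycle vanishing at $g$. This gives a $G$-linear lift $U_{K,\fl}\to Z^1(\Sigma,\ZZ_p[G])$ of the Kummer map. Hence, in any presentation of $C(\Sigma,\ZZ_p[G])$, the coordinates of $t\wedge t(g)\eps_{K,\Sigma}$ lie in the $\ZZ_p[G]$-span of $J_K$.

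The base change of such a presentation to $A$ is homotopy equivalent to that of $M$. So the coordinates of $t(g)\eps_\bn$ lie in the $A$-span of the image of $J_K$. This span is closed, so by Chebotarev's theorem the same holds for every $g\in G_\Sigma$. This proves (iii).

Taking $g$ to be a complex conjugation, we see that the coefficients of $\eps_\bn$ are bounded by $2D(K)$. Thus they are bounded by $f(|\bn|)$, for a positive nondecreasing function $f(n)=o(p^{hn})$ independent of the datum. Here $h=1$ in general, $h=1/2$ in (i), and $h=1/d$ in (ii). The function $w(n)=\sup_{j\ge0}p^{-hj}f(n+j)$ is a gauge, with $w\ge f$ and $w(n)=o(p^{hn})$. Now apply Lemma~\ref{lem:AV}.
\end{proof}

\subsection{Choosing primes}
Let $V_m$ be the group of $a\in k^\times$ such that $p^m$ divides $\ord_v(a)$ for all finite $v\nmid p$. The field $\Omega_m=k(\mu_{p^\infty},V_m^{1/p^m})$ is unramified over $k$ outside $p\infty$.

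\begin{prop}\label{prop:primes}
There are constants $c$ and $m_0$, depending only on $L/k$ and $p$, with the following property. Given a datum of level $m\ge m_0$ and $\tau\in G_{\Omega_m}$, there is an auxiliary pair $(\qq,\eta)$ of level $m$ with $\qq\notin\Sigma$ and
\[
\Psi(\Fr_\qq)=\Psi(\tau)X_0^u,\qquad\ord_p(u)=m+c.
\]
Suppose further that $B$ is a finite quotient of $R_{s,m}$ in which $p^m=0$ and $X_0^{p^m}=\Psi(\tau)=1$. Let $x\in H^1(G_\Sigma,T_B)$, $\xi\in H^1(G_\Sigma,T_B^*)$ and $\sigma\in G_k$, and put
\[
\beta=(\Psi(\sigma)-1)^2(\Psi(\sigma)-\kappa(\sigma))^2 .
\]
Then $\qq$ can be chosen so that $x(\Fr_\qq)\ne0$ if $\beta x\ne0$, and $\xi(\Fr_\qq)\ne0$ if $\beta\xi\ne0$.
\end{prop}
\begin{proof}
Let $F$ be the composite of $L(\mu_{p^\infty})$ and the fields cut out by the $\eta_i$. It is abelian over $k$. Put $F'=F\Omega_m$.

Fix once and for all a nontrivial element of $\Gal(L(\mu_{p^\infty})/L(\mu_{2p}))$. Let $\gamma^{u_0}$ be its image in $\Gamma$, and put $c=\ord_p(u_0)$. Lift it to $\tau_0\in G_k$. Multiplying by inertia elements at the $\qq_i$, we may assume that $\eta_i(\tau_0)=0$ for all $i$. Put $\tau_1=\tau_0^{p^m}$. Since $\sum_{j<p^m}\kappa(\tau_0)^j\equiv0\pmod{p^m}$, the element $\tau_1$ fixes every $p^m$-th root of every element of $k$.

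The kernel of $k^\times/k^{\times p^m}\to F^\times/F^{\times p^m}$ is $H^1(F/k,\mu_{p^m})$. It is killed by $2$, because complex conjugation is central in $\Gal(F/k)$. Fix a generator $\zeta$ of $\mu_{p^m}$. By Kummer theory there is a $\tau_2\in G_F$ with
\begin{equation}\label{eq:kummer}
\tau_2(a^{1/p^m})/a^{1/p^m}=\zeta^{2\sum_{v|p}\ord_v(a)}\qquad(a\in V_m).
\end{equation}

Let $g\in G_{F'}$. Choose $\qq\notin\Sigma$ whose Frobenius agrees with $g\tau\tau_1\tau_2$ on a sufficiently large finite Galois extension of $k$. Then $\Psi(\Fr_\qq)$ has the required form, and $\mathbf N\qq\equiv1\pmod{p^m}$. On elements of $V_m$ prime to $\qq$, the $p^m$-th power residue symbol modulo $\qq$ is given by~\eqref{eq:kummer}. In particular it is trivial on generators of $p^m$-th powers of ideals. Hence $(\OO_k/\qq)^\times/p^m$ injects into $\mathrm{Cl}_\qq/p^m$, where $\mathrm{Cl}_\qq$ is the ray class group modulo $\qq$.

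Since $\ZZ/p^m\ZZ$ is self-injective, the logarithm of the symbol to the base $\zeta$ extends to a character $\eta:\mathrm{Cl}_\qq\to\ZZ/p^m\ZZ$. Let $h_k$ be the class number of $k$, and let $v|p$. Applying~\eqref{eq:kummer} to a generator of $v^{h_k}$ gives $h_k\eta(\Fr_v)=2h_k$. So $\eta(\Fr_v)\equiv2\pmod{p^2}$ if $m\ge m_0:=\ord_p(h_k)+2$, and $(\qq,\eta)$ is an auxiliary pair.

It remains to choose $g$. Let $W$ be $T_B$ or $T_B^*$. Then $G_k$ acts on $W$ through $\rho=\kappa\Psi^{-1}$ or $\rho=\Psi$ respectively. The group $H^1(F/k,W)$ is killed by $\rho(\sigma)-1$. The group $\Hom_{G_k}(\Gal(F'/F),W)$ is killed by $\rho(\sigma)-\kappa(\sigma)$, since $G_k$ acts on $\Gal(F'/F)$ through $\kappa$. In both cases, then, $H^1(F'/k,W)$ is killed by $(\Psi(\sigma)-1)(\Psi(\sigma)-\kappa(\sigma))$.

Suppose $\beta x\ne0$. Then $(\rho(\sigma)-1)x$ has nonzero restriction to $G_{F'}$. So $\sigma$ acts nontrivially on the $G_k$-stable group $x(G_{F'})$, which must have order at least $3$. Now $x(g\tau\tau_1\tau_2)=x(g)+x(\tau\tau_1\tau_2)$. This vanishes on at most one coset of a subgroup of $G_{F'}$ of index at least $3$. The same holds for $\xi$ if $\beta\xi\ne0$. Two such cosets cannot cover $G_{F'}$.
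\end{proof}

\subsection{Passing to the limit}
\begin{define}
A \emph{patched datum} $\DD$ of length $s$ is a sequence of data of length $s$, indexed by an infinite set of levels $m$, with presentations of a fixed size. It is equipped with lifts $M_m$ of the presentations to $R_s$, and with extensions $\eps_m$ as in Lemma~\ref{lem:tempered} for a fixed gauge $w$. We require the limits $M=\lim M_m$ and $\eps=\lim\eps_m$ to exist. We put $z=z(M)$, and call $\DD$ \emph{nondegenerate} if $z\neq0$.
\end{define}

Both $R_s$ and $\cT_s(w)$ are sequentially compact, so the limits exist along a subsequence. We shall pass to subsequences without comment. In particular we assume that lifts of the coboundaries $t$ converge to a vector over $R_s$, again denoted by $t$. The constant sequence $M_0$ gives a nondegenerate patched datum $\DD_0$ of length $0$.

Put $\cA_s=R_s$ if (3) is assumed, and $\cA_s=\HH_s$ otherwise.

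\begin{lemma}\label{lem:lambda}
Let $\DD$ be nondegenerate. Then $\eps$ has coordinates in $\cA_s$, and $\eps=\lambda z$ for a unique $\lambda$ in the fraction field of $\HH_s$. The ideal $\{a\in R_s:a\lambda\in\cA_s\}$ is principal. Its generator $\delta$ divides the greatest common divisor $\Delta$ of the coordinates of $z$.
\end{lemma}
\begin{proof}
At a point $\bz$ of level $m$, either $z(M_m)$ vanishes, or it spans the line $\bigwedge^{r+1}\ker M_m(\bz)$, which contains $\eps_m(\bz)$. In the limit, the functions $\eps_Iz_J-\eps_Jz_I$ vanish on $\mu_{p^\infty}^{s+1}$, for any two coordinate indices $I,J$. They are zero by Corollary~\ref{cor:bounded}. This gives $\lambda$.

Assume (3). We apply Lemma~\ref{lem:tempered}(iii) to a complex conjugation, and to a fixed lift of $\gamma$ modified by inertia elements so that the $\eta_i$ kill it. By Corollary~\ref{cor:bounded}, both $2\eps$ and $(aX_0^{-1}-1)\eps$ have coordinates in $R_s$, for some $a\in\OO^\times$. The two factors are coprime, so $\eps$ has coordinates in $R_s$.

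The ideal in question contains the coordinates of $z$. It is closed under greatest common divisors, by unique factorization if $\cA_s=R_s$ and by Lemma~\ref{lem:coprime} if $\cA_s=\HH_s$.
\end{proof}

We now lengthen a patched datum $\DD$. Suppose $\Xi\in R_s^\times$ is such that, for each $m$, its image in $R_{s,m}$ is $\Psi(\tau_m)$ for some $\tau_m\in G_{\Omega_m}$. Three choices are available.
\begin{itemize}
\item $\Xi=1$.
\item $\Xi=X_s$, if $s\ge1$. Take $\tau_m$ in the inertia group at $\qq_s$.
\item $\Xi$ a root of unity other than $1$, if $s=0$ and $\chi$ is not cyclotomic. Indeed, $\Gal(\Omega_m/k(\mu_{p^\infty}))$ is a $p$-group on which complex conjugation acts by inversion. So if $\chi$ were trivial on $G_{\Omega_m}$, it would be cyclotomic.
\end{itemize}
For each $m$, choose a pair by Proposition~\ref{prop:primes} and a presentation by Proposition~\ref{prop:adjoin}. Lift the matrices to $R_{s+1}$, keeping their shape, with $Y=X_{s+1}$ and $\EE_m=1-(\Xi X_0^{u_m})^{-1}$. We obtain a patched datum $\DD^+$, which we call an \emph{extension of type $\Xi$}. We may assume that $b_m\to b$ and $y_m\to y$. Also $\EE_m\to\EE=1-\Xi^{-1}$.

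Let $\omega$ be the contraction of the top exterior vector by all rows of $M^+$ but the last. Then
\begin{equation}\label{eq:zplus}
z^+=(Y-1)\iota_b\omega+\EE\,\iota_\partial\omega,\qquad\iota_\partial\omega|_{Y=1}=\pm z,\qquad\eps^+|_{Y=1}=\EE\eps .
\end{equation}
The last identity follows from~\eqref{eq:euler} and Corollary~\ref{cor:bounded}.

\begin{lemma}\label{lem:descent}
If $\DD$ is nondegenerate and $\Xi\neq1$, then $\DD^+$ is nondegenerate, and $\delta^+|_{Y=1}$ is a nonzero multiple of $\delta$.
\end{lemma}
\begin{proof}
We have $z^+|_{Y=1}=\pm\EE z\ne0$, and $\delta^+$ divides $z^+$. Write $\delta^+\eps^+=fz^+$ with $f\in\cA_{s+1}$. Setting $Y=1$ and cancelling $\EE z$ gives $\delta^+|_{Y=1}\cdot\lambda=\pm f|_{Y=1}\in\cA_s$.
\end{proof}

\subsection{Removing the poles -- I}
\begin{prop}\label{prop:poles}
Let $\DD$ be a nondegenerate patched datum of length $s\ge1$. Then every prime factor of $\delta$ is associate to one of $X_1-1,\dots,X_s-1$.
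\end{prop}
\begin{proof}
Suppose not. Consider all counterexamples $(\DD,\PP)$, of all lengths $s\ge1$, where $\PP$ is a height one prime containing $\delta$ and none of $X_1-1,\dots,X_s-1$. Choose one for which $l=\ord_\PP(\Delta)$ is minimal. Then $l\ge1$, and $l$ is the length of $(\coker M)_\PP$. We adjoin two primes and obtain a smaller counterexample.

\emph{The first prime.} Let $\DD'$ be an extension of $\DD$ of type $X_s$, with new variable $Y'$ and matrix $M'$. Put $N=M'|_{Y'=1}$. Since $1-X_s^{-1}\notin\PP$, the module $(\coker N)_\PP$ has length $l$. So there is a nonzero homomorphism $\xi:\coker N\to R_s/\PP$. The module $(\ker N)_\PP$ is a direct summand of rank $r+1\ge2$ of a free module. So there is an $x\in\ker N$ whose image over the residue field of $\PP$ is not a multiple of $t$.

\emph{Local terms.} For $j\ge1$ put $B=R_s/(\PP+\mathfrak m^j)$, where $\mathfrak m$ is the maximal ideal. We view $B$ as a quotient of $R_{s+1}$ by $Y'\mapsto1$. For large $m$ it is a quotient of $R_{s+1,m}$, and $N$ reduces to a presentation of $C(\Sigma_m',B)$, where $\Sigma'_m$ is the set of places of $\DD'$ at level $m$. We claim that there is an $\alpha\in R_s\setminus\PP$, independent of $j$, such that for all large $m$
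\begin{equation}\label{eq:alpha}
\alpha\cdot H^2_+(\Sigma'_m,B)\subset\Sh^2(\Sigma'_m,T_B).
\end{equation}

By local duality, $H^2(k_v,T_B)=B/(\Psi(g)-1:g\in G_{k_v})$ for finite $v$. At $\qq_i$ this is killed by $X_i-1$. At the prime just adjoined it is killed by $X_s-1$. Now let $v\in S$ be finite. We may assume that the values $\eta_i(\Fr_v)$ converge in $\ZZ_p$ as $m\to\infty$. Then the restrictions of $\Psi$ converge to a character $\Psi_v:G_{k_v}\to R_s^\times$. It suffices to show that $\Psi_v\not\equiv1\pmod\PP$.

If $\PP=(\pi)$, use an element with nontrivial image in $\Gamma$. If $\PP\ne(\pi)$ and $v\nmid p$, use the ramification of $\chi$ at $v$. Finally let $\PP\ne(\pi)$ and $v|p$, and suppose that $\Psi_v\equiv1$ on inertia. Then $\PP$ contains $X_0^u-1$ for some $u\ne0$. So all elements of $\PP$ vanish on a hyperplane $X_0=\zeta$, with $\zeta\in\mu_{p^\infty}$. But $\Psi_v(\Fr_v)-1$ does not, because $X_1$ occurs in it with nonzero exponent, by Definition~\ref{def:datum}. This proves~\eqref{eq:alpha}.

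\emph{The second prime.} Take $\sigma$ in the inertia group at $\qq_1$ with $\eta_1(\sigma)=1$. The element $\beta$ of Proposition~\ref{prop:primes} is then $(X_1-1)^4\notin\PP$. By Krull's intersection theorem we can fix $j$ so that, over $B$, we have $\beta x\notin Bt$ and $\alpha\beta\xi\ne0$.

Let $m$ be large. Then $x$ defines a class in $H^1(G_{\Sigma'_m},T_B)$ not killed by $\beta$. By~\eqref{eq:alpha}, $\beta\xi$ is nonzero on $\Sh^2(\Sigma'_m,T_B)$. Composing $\xi$ with a suitable additive character of $B$, we obtain by duality a class in $\Sh^1(\Sigma'_m,T_B^*)$ not killed by $\beta$. Apply Proposition~\ref{prop:primes} to these two classes to construct an extension $\DD''$ of $\DD'$ of type $Y'$. This is allowed because $Y'=1$ in $B$.

Let $Y$ be the new variable, and let $b,y,\omega$ and $\EE=1-Y'^{-1}$ belong to this second extension. A bar will denote evaluation at $Y=Y'=1$. By Proposition~\ref{prop:adjoin}, $b_m(x)$ and $\xi(y_m)$ are nonzero in $B$. Hence
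\begin{equation}\label{eq:nonzero}
\bar b(x)\notin\PP,\qquad\xi(\bar y)\ne0.
\end{equation}

\emph{The minors.} By~\eqref{eq:zplus},
\[
\iota_\partial z''=(Y-1)\,\iota_\partial\iota_b\omega,\qquad\iota_bz''=-\EE\,\iota_\partial\iota_b\omega .
\]
Since $Y-1$ and $\EE$ are coprime, $\Delta''$ divides $\iota_\partial\iota_b\omega$. The value of this vector at $Y=Y'=1$ is $\pm\iota_{\bar b}z(N)$. It is nonzero, because $\bar b$ does not vanish on $\ker N$. Thus $\overline{\Delta''}\ne0$.

It follows that $\Delta''|_{Y'=1}$ is prime to $Y-1$. It divides $z''|_{Y'=1}=(Y-1)\iota_b\omega|_{Y'=1}$, so it divides $\iota_b\omega|_{Y'=1}$. Therefore $\overline{\Delta''}$ divides $\iota_{\bar b}\bar\omega$. This is the vector of maximal minors of the matrix obtained from $(N\ \ \bar y)$ by adding the row $\bar b$. That matrix sends $(x,0)$ to $(0,\bar b(x))$. By~\eqref{eq:nonzero}, its cokernel localized at $\PP$ is $(\coker N)_\PP/\langle\bar y\rangle$, which has length less than $l$. Hence $\ord_\PP(\overline{\Delta''})<l$.

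By Lemma~\ref{lem:descent}, applied twice, $\DD''$ is nondegenerate and $\delta$ divides $\overline{\delta''}$. So $\delta''$ has a prime factor $P$ with $\bar P\in\PP$. We have $\bar P\ne0$, since $P$ divides $\Delta''$. Thus $P$ is not associate to $Y-1$, to $Y'-1$, or to any $X_i-1$ with $1\le i\le s$. Finally $\ord_P(\Delta'')\le\ord_\PP(\overline{\Delta''})<l$. This contradicts the minimality of $l$.
\end{proof}

\subsection{Removing the poles -- II}
Write $\lambda_\chi$ for the function $\lambda$ attached to $\DD_0$. For all but finitely many $\theta$ of finite order,
\begin{equation}\label{eq:interp}
\eps_{\chi\theta,S}=\lambda_\chi(\theta(\gamma))\cdot\mathbf z_\chi(\theta).
\end{equation}

\begin{thm}\label{thm:divisibility}
The function $\lambda_\chi$ lies in $\HH_0$. Under \textup{(3)} it lies in $\LL$.
\end{thm}
\begin{proof}
Let $\eps,z,\delta$ belong to $\DD_0$. We must show that $\delta$ is a unit. It suffices to find a nondegenerate extension $\DD^+$ of $\DD_0$ such that $\delta^+|_{Y=1}$ is a nonzero multiple of $\delta$. For then $Y-1$ does not divide $\delta^+$, so $\delta^+$ is a unit by Proposition~\ref{prop:poles}. If $\chi$ is not cyclotomic, such an extension exists by Lemma~\ref{lem:descent}.

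Suppose that $\chi$ is cyclotomic. Choose $x\in\ker M_0$ outside $Qt$, and let $\sigma$ be a lift of $\gamma$. Then $\beta\ne0$, and $\beta x\notin Bt$ over a suitable finite quotient $B$ of $\LL$. Propositions~\ref{prop:primes} and~\ref{prop:adjoin} give an extension $\DD^+$ of type $1$ with $\bar b(x)\ne0$. Here a bar denotes evaluation at $Y=1$. We use a gauge with $w(n)=o(p^{n/2})$. Since $\EE=0$, the identities~\eqref{eq:zplus} give
\[
\iota_\partial z^+=(Y-1)g,\qquad\iota_\partial\eps^+=(Y-1)f,\qquad\bar g=\pm\iota_{\bar b}z\ne0,
\]
where $g$ has coordinates in $R_1$ and $f$ has coordinates in $\cA_1$. So $\DD^+$ is nondegenerate and $f=\lambda^+g$. Hence $\delta^+$ divides $g$, and $\overline{\delta^+}\ne0$. We claim that
\begin{equation}\label{eq:fs}
\bar f=-\iota_{\bar b}\,\eps .
\end{equation}
This is the analogue of Kolyvagin's finite-singular relation. Granting it, set $Y=1$ in $\delta^+f=(\delta^+\lambda^+)g$. We get $\overline{\delta^+}\lambda_\chi\in\cA_0$, as required.

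To prove~\eqref{eq:fs} we work at level $m$. By~\eqref{eq:euler} and Corollary~\ref{cor:bounded}, we have $\eps_m^+|_{Y=1}=\EE_m\eps$. Since $\iota_\partial\eps=0$, we may write $\iota_\partial\eps_m^+=(Y-1)f_m$, and $f_m\to f$. Put
\[
h_m=\iota_{b_m}\eps_m^++\EE_mf_m .
\]
Then $(Y-1)h_m$ is the contraction of $\eps_m^+$ by the last row of $M_m^+$. It vanishes at the points of level $m$, and so on each line $Y=\zeta$ with $\zeta\in\mu_{p^m}$, by Corollary~\ref{cor:bounded}. Hence $h_m=h'_m\cdot(Y^{p^m}-1)/(Y-1)$ with $h'_m$ analytic.

By~\eqref{eq:norms}, $Y-1$ and $(Y^{p^m}-1)/(Y-1)$ both have norm at least $\varrho$ on the polydisc of index $(m,m)$. So $\|h_m'\|_{(m,m)}\le\varrho^{-2}w(2m)$. At $Y=1$ we have $\EE_m(\iota_{\bar b_m}\eps+\bar f_m)=p^m\overline{h'_m}$. Also $\|\EE_m\|_m=p^{-c}\varrho$, again by~\eqref{eq:norms}. Therefore
\[
\|\iota_{\bar b_m}\eps+\bar f_m\|_m\le p^{c}\varrho^{-3}\,p^{-m}w(2m)\longrightarrow0 ,
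\]
which proves~\eqref{eq:fs}.
\end{proof}

\section{Applications to main conjectures}\label{sec:applications}
The characters $\chi_i$ all cut out $L$ and generate $E$. So \S\ref{sec:patched} applies to each of them, and we put $\lambda_i=\lambda_{\chi_i}$. The next statement is a form of Tate's theorem on rational characters~\cite[Ch.~II, \S6]{T}.

\begin{prop}\label{prop:cnf}
For all but finitely many $\zeta\in\mu_{p^\infty}$ we have $\prod_{i=1}^d|\lambda_i(\zeta)|=1$.
\end{prop}
\begin{proof}
Let $\theta(\gamma)=\zeta$. Let $K\subset L_\infty$ be the cyclic extension cut out by $\chi\theta$, and put $G=\Gal(K/k)$ and $A=\ZZ_p[G]$. Discarding finitely many $\zeta$, we may assume that \eqref{eq:interp} holds for each $\chi_i$, and that no finite place of $S$ splits completely in $K$. Choose a presentation $M$ of $C(S,A)$, and consider the complex
\[
A\xrightarrow{\ t\ }A^{n+r+1}\xrightarrow{(M,0)}A^n\oplus A^r
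\]
in degrees $0,1,2$. Its $H^0$ is zero and its $H^1$ is $\ZZ_p\otimes\OO_{K,S}^\times$. By class field theory, $H^2_+(S,A)$ is an extension of the module of degree zero $\ZZ_p$-divisors on the finite places above $S$ by the $p$-part of the $S$-class group. We identify the basis of $A^r$ with the divisors $\infty_j-v_0$.

Dirichlet's regulator now identifies $H^1$ with $H^2$ over $\CC_p$. With respect to the standard bases it has a determinant $\mathcal R\in\CC_p[G]^\times$. Put $\ell(\psi)=L_S^*(0,\psi^{-1})/\psi(\mathcal R)$, where the star denotes the leading coefficient. If $\psi$ is faithful, write $\psi(z(M))=t\wedge\mathbf z_\psi$. Then $\pm\psi(\mathcal R)$ is the regulator of $\mathbf z_\psi$, and so $\eps_{\psi,S}=\pm\ell(\psi)\mathbf z_\psi$.

The product $\prod_\psi\psi(\mathcal R)$ is the corresponding determinant for the underlying complex of $\ZZ_p$-modules. Up to a $p$-adic unit it is $h_{K,S}R_{K,S}/2$, where $h_{K,S}$ and $R_{K,S}$ are the $S$-class number and the $S$-regulator. By the class number formula, $\prod_{\psi\in\widehat G}|\ell(\psi)|=1$. The construction commutes with passage to quotients of $G$, so the same holds for each quotient. By M\"obius inversion, the product over the faithful characters is $1$.

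The faithful characters form $d$ orbits of equal size under $G_{\QQ_p}$, represented by the $\chi_i\theta$. Both $z(M)$ and the Stark element are defined over $\QQ_p$, so $|\ell|$ is constant on each orbit. Finally $|\ell(\chi_i\theta)|=|\lambda_i(\zeta)|$, by~\eqref{eq:smith} over $\OO[\zeta]$.
\end{proof}

By~\eqref{eq:interp}, if $\lambda_i\in Q$ then $\lambda_i\mathbf z_{\chi_i}$ is the Stark class for $\chi_i$. In view of Proposition~\ref{prop:compare}, Theorem~A asserts that $\lambda_1\in\LL^\times$. Theorem~B asserts that $\lambda_i\in\pi^{a_i}\LL^\times$ with $\sum a_i=0$.

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{thm:divisibility} and Proposition~\ref{prop:cnf}, each $\lambda_i$ is a nonzero element of $\HH_0$. The norms $\|\cdot\|_n$ are multiplicative and nondecreasing in $n$. So Lemma~\ref{lem:tempered}(ii) gives $\|\lambda_i\|_n=o(p^{n/d})$.

Let $I$ be the set of $i$ for which $\lambda_i$ is unbounded, and suppose $I\ne\emptyset$. For $i\notin I$, Weierstrass preparation shows that $|\lambda_i(\zeta)|$ has a positive limit as the order of $\zeta$ grows. By Proposition~\ref{prop:cnf}, there is then a constant $B$ with $\min_{i\in I}|\lambda_i(\zeta)|\le B$ for all $\zeta\in\mu_{p^\infty}$.

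Use the notation of Lemma~\ref{lem:interp}, and let $\nu_i(N)$ count the orbits on which $|\lambda_i|\le B$. Then $\sum_{i\in I}\nu_i(N)\ge e(N-a)$. So there is an $i\in I$ with $\nu_i(N)\ge e(N-a)/d$ for infinitely many $N$. Along these $N$ we have $p^{-\nu_i(N)/e}\|\lambda_i\|_N\to0$. By Lemma~\ref{lem:interp}, $\lambda_i$ is bounded, which is a contradiction.

Thus every $\lambda_i$ lies in $\LL[1/p]$. Write $\lambda_i$ as the product of $\pi^{a_i}$, a unit, and a distinguished polynomial of degree $n_i$. For $\zeta$ of large order, Proposition~\ref{prop:cnf} reads $|\pi|^{\sum a_i}|\zeta-1|^{\sum n_i}=1$. Hence $\sum a_i=0$ and every $n_i$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $d=1$, then (2) contains the growth hypothesis of Theorem~B, and $a_1=0$. If (3) holds, then every $\lambda_i$ lies in $\LL$ by Theorem~\ref{thm:divisibility}. Their product takes a unit value by Proposition~\ref{prop:cnf}, so each of them is a unit.
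\end{proof}

\begin{proof}[Proof of Theorem C]
Apart from the bounds on $J_K$, we have used only that the Stark elements are defined over $\QQ_p$, that they satisfy the norm relations and~\eqref{eq:euler}, and Proposition~\ref{prop:cnf}. Multiplication by an admissible $u$ preserves these properties. This proves the first assertion.

Assume Rubin's conjecture, so that $\eps$ has nonzero Stark classes by Theorem~A. We construct polynomials $u_{i,n}\in\QQ_p[X]$ of degree less than $p^n$, for $1\le i\le d$, with $u_{i,n}\equiv u_{i,n-1}$ modulo $X^{p^{n-1}}-1$. Put $u_{i,0}=1$. Let $n\ge1$, let $\zeta$ be a root of the $p^n$-th cyclotomic polynomial $\Phi_n$, and let $i\equiv n\pmod d$. Put $u_{j,n}=u_{j,n-1}$ for $j\ne i$, and
\[
u_{i,n}=p^{-1}\Phi_n\,u_{i,n-1}+(X^{p^{n-1}}-1)v_n .
\]
Here $v_n$ is the polynomial of degree less than $\deg\Phi_n$ for which
\begin{equation}\label{eq:sign}
\prod_{j=1}^du_{j,n}(\zeta)=(-1)^n .
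\end{equation}

Let $\|\cdot\|$ be the Gauss norm. A polynomial $v$ over $\QQ_p$ of degree less than $\deg\Phi_n$ satisfies $|v(\zeta)|\ge p^{-1}\|v\|$. Since $u_{j,n}(1)=1$, we get $|u_{j,n}(\zeta)|\ge p^{-1}$ for $j\ne i$. So $v_n$ exists, and $\|v_n\|\le p^{d+1}$. Therefore $\|u_{i,n}\|\le\max(p\|u_{i,n-1}\|,p^{d+1})$. Each polynomial changes only once in $d$ steps, so $\|u_{i,n}\|=O(p^{n/d})$. Write $u_i$ for the compatible sequence $(u_{i,n})_n$.

Choose $g\in\varprojlim_{K\in\kk}\Gal(K/L)$ with nontrivial image in $\Gamma$. Let $e_i$ be the idempotent of the $G_{\QQ_p}$-orbit of $\chi_i'$, in the group ring over $\ZZ_p$ of the prime-to-$p$ part of $\varprojlim\Gal(K/k)$. Put
\[
u=\sum_ie_i\,u_i(g)+\Bigl(1-\sum_ie_i\Bigr).
\]
By~\eqref{eq:sign}, $u$ is admissible. The order of $g|_K$ is at most $[K:k]$, so $u\eps$ has $D(K)=O([K:k]^{1/d})$. If $u\eps$ had Stark classes for all the $\chi_i$, then $\theta\mapsto\prod_iu_i(\theta(g))$ would agree with an element of $Q$ at all but finitely many $\theta$. This is impossible, since it takes each of the values $1$ and $-1$ infinitely often. This proves (ii).

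For (i), construct $u_1$ with $1$ in place of $d$, and take $u=u_1(g)$. All its character values are $\pm1$, so (3) is preserved, and the same argument applies. For (iii), take $u=pe_1+p^{-1}e_2+(1-e_1-e_2)$.
\end{proof}

\appendix
\section{Analytic functions of moderate growth}
In this appendix $E$ may be any finite extension of $\QQ_p$ generated by roots of unity. Let $\HH_s$ be the ring of power series over $E$ in $X_0-1,\dots,X_s-1$ that converge on the open unit polydisc.

Put $\varrho=p^{-p/(p-1)}$, so that $|\zeta-1|=\varrho^{1/p^n}$ for $\zeta$ of order $p^n>1$. For $\bn\in\NN^{s+1}$ put $|\bn|=\sum n_i$. Let $\|\cdot\|_\bn$ be the supremum norm on the closed polydisc $|X_i-1|\le\varrho^{1/p^{n_i}}$, which we call the polydisc of index $\bn$. This norm is multiplicative. Factoring into linear terms gives
\begin{equation}\label{eq:norms}
\|X^{p^n}-1\|_j=p^{j-n}\varrho\qquad(n\ge j).
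\end{equation}

A \emph{gauge} is a function $w:\NN\to\RR_{>0}$ with $w(n)\le w(n+1)\le p\,w(n)$ and $w(n)=o(p^n)$. Put
\[
\cT_s(w)=\{f\in\HH_s:\|f\|_\bn\le w(|\bn|)\text{ for all }\bn\}.
\]
This is an $R_s$-module. A diagonal argument on the coefficients shows that it is sequentially compact for uniform convergence on closed polydiscs. We call $f\in\HH_s$ \emph{moderate} if, for each $i$, we have $\|f\|_\bn=o(p^{n_i})$ as $n_i\to\infty$ with the other indices fixed. All elements of $\cT_s(w)$ are moderate.

\begin{lemma}\label{lem:AV}
Let $x_\bn\in E[X_0,\dots,X_s]/(X_i^{p^{n_i}}-1)_i$ be a compatible family, indexed by the $\bn$ with $n_1,\dots,n_s\le m$. Suppose the coefficients of $x_\bn$ are bounded by $w(|\bn|)$. Then some $f\in\cT_s(w)$ agrees with each $x_\bn$ on $\prod_i\mu_{p^{n_i}}$.
\end{lemma}
\begin{proof}
Let $P_\bn$ represent $x_\bn$ and have degree less than $p^{n_i}$ in each $X_i$. Put $P_\bn=0$ if some $n_i=-1$. Define
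\[
f_\bn=\sum_{\mathbf a\in\{0,1\}^{s+1}}(-1)^{|\mathbf a|}P_{\bn-\mathbf a}.
\]
This polynomial has Gauss norm at most $w(|\bn|)$. It is divisible by $X_i^{p^{n_i-1}}-1$ whenever $n_i\ge1$. By~\eqref{eq:norms},
\[
\|f_\bn\|_{\mathbf j}\le w(|\bn|)\,p^{-\sum_i\max(n_i-j_i,0)}\le w(|\mathbf j|).
\]
The middle term tends to $0$ as $n_0\to\infty$. So $f=\sum f_\bn$ lies in $\cT_s(w)$. On $\prod_i\mu_{p^{j_i}}$ only the terms with $\bn\le\mathbf j$ contribute, and their sum is $P_{\mathbf j}$.
\end{proof}

Choose $a\ge2$ such that $E'=E(\mu_{p^a})$ is unramified over $\QQ_p(\mu_{p^a})$, and put $e=p^{a-1}(p-1)$. For $n>a$, the roots of unity of order $p^n$ form $e$ Galois orbits over $E'$. These are the zero sets of the polynomials $X^{p^{n-a}}-\xi$, with $\xi$ of order $p^a$. We call them the orbits of level $n$.

\begin{lemma}\label{lem:interp}
Let $f\in\HH_0$ and $B\ge0$. Let $\nu(N)$ be the number of orbits of level in $(a,N]$ on which $|f|\le B$. If
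\[
\liminf_{N\to\infty}p^{-\nu(N)/e}\|f\|_N=0,
\]
then all coefficients of $f$ are bounded by $B$.
\end{lemma}
\begin{proof}
Fix $x$ in the open disc. Choose $n_0\ge a$ with $|x^{p^{n-a}}-1|<p^{-1/e}$ for all $n>n_0$. Let $N$ be large. Let $Z$ be the set of polynomials $q=X^{p^{n-a}}-\xi$, with $n_0<n\le N$, on whose roots $|f|\le B$. Then $\#Z\ge\nu(N)-en_0$, and $|q(x)|=p^{-1/e}$ for $q\in Z$.

The product $P$ of the elements of $Z$ divides $X^{p^N}-1$, so $\|P\|_N\ge\varrho$. Weierstrass division and partial fractions give
\[
f=Pg+\sum_{q\in Z}f_q\,P/q,\qquad\|g\|_N\le\varrho^{-1}\|f\|_N,
\]
with $f_q\in E'[X]$ and $\deg f_q<\deg q$.

Let $\zeta$ be a root of $q$. If $q'\in Z$ has a different level, then $|q'(\zeta)|\ge p^{-1/e}$. If $q'\ne q$ has the same level, then $|q'(\zeta)|\ge p^{-1}$. Hence $|(P/q)(\zeta)|\ge p^{-e}|(P/q)(x)|$. The powers $\zeta^j$ with $j<\deg q$ form an integral basis of $E'(\zeta)/E'$, so $|f_q(x)|\le p\,|f_q(\zeta)|$. Since $f(\zeta)=f_q(\zeta)(P/q)(\zeta)$, we obtain
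\[
|f(x)|\le\max\bigl(\varrho^{-1}p^{n_0}p^{-\nu(N)/e}\|f\|_N,\ p^{e+1}B\bigr).
\]
By hypothesis this gives $|f(x)|\le p^{e+1}B$. So $f$ is bounded.

If $f\ne0$, then $\nu(N)\to\infty$, so $|f(\zeta)|\le B$ for $\zeta$ of arbitrarily large order. By Weierstrass preparation, $|f(\zeta)|$ tends to the Gauss norm of $f$. This norm is therefore at most $B$.
\end{proof}

\begin{cor}\label{cor:bounded}
If $f\in\HH_s$ is moderate and $|f|\le B$ on $\mu_{p^\infty}^{s+1}$, then all coefficients of $f$ are bounded by $B$. In particular, a moderate function vanishing on $\mu_{p^\infty}^{s+1}$ is zero.
\end{cor}
\begin{proof}
Specialize $X_1,\dots,X_s$ to $p$-power roots of unity, and apply Lemma~\ref{lem:interp} with $\nu(N)=e(N-a)$. It follows that the coefficient of each $(X_0-1)^j$ in $f$ is bounded by $B$ on $\mu_{p^\infty}^s$. This coefficient is a moderate function of $X_1,\dots,X_s$, so we conclude by induction on $s$.
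\end{proof}

\begin{lemma}\label{lem:coprime}
Let $g_1,g_2\in R_s$ be nonzero and coprime, and let $\lambda$ lie in the fraction field of $\HH_s$. If $g_1\lambda$ and $g_2\lambda$ lie in $\HH_s$, then so does $\lambda$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the affinoid algebra of the polydisc of index $\bn$. The map of noetherian rings $R_s[1/p]\to\mathcal B$ induces an isomorphism of completed local rings at every maximal ideal of $\mathcal B$. So it is flat. Multiplication by $g_2$ is injective on $R_s/(g_1)$, hence on $\mathcal B/(g_1)$. From $g_2(g_1\lambda)=g_1(g_2\lambda)$ we get $\lambda\in\mathcal B$. This holds for every $\bn$.
\end{proof}

\end{document}
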